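\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\title[Unitary bases over a subalgebra]
{Kadison's problem on orthonormal bases of unitaries over a subalgebra and for arbitrary states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kadison's 1967 question on orthonormal bases of unitaries was settled by
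He, Tang, Xu and Zhang, who determined which diffuse tracial von Neumann
algebras have such a basis. We extend their characterization, replacing
the scalars by a subalgebra and the trace by any faithful normal state
$\varphi$. Let $N$ be a subalgebra of the centralizer of $(M,\varphi)$,
and suppose that $N$ has separable predual or that $L^2(M,\varphi)$ is
countably generated over $N$. Then $M$ has an infinite orthonormal
Pimsner--Popa basis of unitaries over $N$ if and only if the modules
$L^2(M,\varphi)z$, for $z$ a nonzero central projection of $N'\cap M$,
all require the same infinite number of generators. In particular, a
separable $\mathrm{II}_1$ factor has a unitary basis over every maximal
abelian subalgebra and over every irreducible subfactor of infinite
index, and the GNS space of every faithful normal state on an
infinite-dimensional factor has an orthonormal basis of unitaries.
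\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, $M$ is a von Neumann algebra with a faithful normal state
$\varphi$, and $N$ is a unital von Neumann subalgebra of the centralizer
$M^\varphi$. We write $E\colon M\to N$ for the $\varphi$-preserving
conditional expectation. Every faithful normal expectation $E$ onto a
tracial algebra $(N,\tau)$ arises in this way, with $\varphi=\tau\circ E$.
Put $H=L^2(M,\varphi)$, with
$\langle\widehat x,\widehat y\rangle=\varphi(y^*x)$ and
$\|x\|_2=\|\widehat x\|$. The formula $\widehat x\,n=\widehat{xn}$ makes
$H$ a right $N$-module. Submodules are always closed, and $\gen(L)$
denotes the least cardinality of a set generating the submodule $L$. Each
projection $z$ in the center $Z(N'\cap M)$ lies in $M^\varphi$, and the
closure $Hz$ of $\widehat{Mz}$ is a submodule.

A family of unitaries $(u_i)$ in $M$ is \emph{orthonormal} (over $N$) if
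$E(u_i^*u_j)=\delta_{ij}1$. It is a \emph{unitary basis} of a submodule
$L$ if, in addition, the vectors $\widehat u_i$ generate $L$. A unitary
basis of $H$ is thus an orthonormal basis in the sense of Pimsner and
Popa \cite{PP86} whose members are unitary. A \emph{symmetry} is a
self-adjoint unitary.

\begin{prob}\label{prob}
When does $H$ have a unitary basis over $N$?
\end{prob}

For a $\mathrm{II}_1$ factor with its trace and $N=\CC1$, this is the
question Kadison raised at Baton Rouge in 1967; see
\cite[Problem~13]{Ge03}. De and Mukherjee \cite{DM23} found uniformly
bounded self-adjoint bases. He, Tang and Zhang \cite{HTZ26} then solved
the separable case. The general solution is due to He, Tang, Xu and Zhang
\cite[Theorem~1.2]{HTXZ26}: a diffuse tracial algebra has a unitary basis
over $\CC1$, and then one made of symmetries, exactly when all its
nonzero central summands have the same $L^2$-density.

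For larger $N$, the known bases come from additional structure. Popa
\cite{Pop85} constructed them over Cartan subalgebras and, as recalled in
\cite[\S3.5]{Pop19}, over subfactors that contain a Cartan subalgebra.
Crann, Kribs and Pereira \cite{CKP23} treated regular subfactors of
finite index, and Bakshi and Bhat \cite{BB25} treated several classes of
finite-dimensional inclusions. Popa \cite[\S3.5]{Pop19} asked whether
every irreducible subfactor of integer index has a unitary basis.
C\'aceres \cite{Cac26} recently proved that an extremal subfactor of
finite index greater than $4$ has two orthonormal unitaries. In infinite
index, Bisch and C\'aceres \cite[Proposition~6.1]{BC26} observed that a
unitary basis forces \emph{uniform infinite index}, that is,
$M\nprec_MN$ in the sense of \cite{Pop06}. They also proved that a
subfactor of uniform infinite index has the carpenter property.

The proofs in \cite{HTZ26,HTXZ26} obtain symmetries from extreme points
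of convex sets, as in the Lyapunov theorem of Akemann and Weaver
\cite{AW03}. This requires, in each corner of $M$, a nonzero element that
satisfies all the constraints exactly. Over a subalgebra the constraints
are $N$-valued, and it is pointed out in \cite[\S1]{BC26} that even the
non-injectivity of $E$ on every corner is not known under uniform
infinite index. Without a trace there is a second obstacle, since an
extreme point of the unit ball may be a proper isometry. We avoid both
obstacles by using points of continuity in place of extreme points.

Call $N\subset M$ \emph{locally countable} if, for each $x\in M$, the
submodule generated by $\widehat{Nx}$ is countably generated. This is
automatic if $N$ has separable predual, if $N$ is central, or if $H$ is
countably generated over $N$. Our main theorem determines when an
infinite unitary basis exists.

\begin{thm}\label{thm:main}
Let $N\subset M^\varphi$ be such that $N\subset M$ is locally countable,
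and suppose that $\kappa=\gen(H)$ is infinite. The following are
equivalent:
\begin{enumerate}
\item[(i)] $H$ has a unitary basis over $N$;
\item[(ii)] every finite orthonormal family of unitaries extends to a
unitary basis of $H$ over $N$;
\item[(iii)] the relative central density condition holds:
\begin{equation}\tag{RCD}\label{RCD}
\gen(Hz)=\kappa\qquad\text{for every nonzero projection }z\in Z(N'\cap M).
\end{equation}
\end{enumerate}
Every unitary basis of $H$ has cardinality $\kappa$. If $\varphi$ is a
trace and $N\subset Z(M)$, the conditions are also equivalent to
\begin{enumerate}
\item[(iv)] $H$ has a unitary basis over $N$ that contains $1$ and
consists of symmetries.
\end{enumerate}
\end{thm}

The theorem of \cite{HTXZ26} is the case where $N=\CC1$, $\varphi$ is a
trace and $M$ is diffuse. It is not used in the proof. The extra
hypotheses for (iv) cannot be omitted; see Remark~\ref{rem:sym}.

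Part (a) of the first corollary gives, for separable algebras, the
converse of the observation of Bisch and C\'aceres. Part (c) answers the
infinite-index counterpart of Popa's question.

\begin{cor}\label{cor:tracial}
Suppose that $\varphi$ is a trace.
\begin{enumerate}
\item[(a)] If $H$ is countably generated over $N$, for instance if $M$
has separable predual, then $H$ has an infinite unitary basis over $N$ if
and only if $M\nprec_MN$.
\item[(b)] A $\mathrm{II}_1$ factor with separable predual has a unitary
basis over each of its abelian von Neumann subalgebras.
\item[(c)] An irreducible inclusion $N\subset M$ of $\mathrm{II}_1$
factors with $[M:N]=\infty$ has a unitary basis, provided that $N$ has
separable predual.
\end{enumerate}
\end{cor}

The second corollary removes finiteness, diffuseness and traciality from
the characterization of unitary bases in \cite{HTXZ26}.

\begin{cor}\label{cor:states}
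Let $M$ be infinite-dimensional and let $\varphi$ be any faithful normal
state.
\begin{enumerate}
\item[(a)] The Hilbert space $L^2(M,\varphi)$ has an orthonormal basis of
unitaries if and only if $\dim zL^2(M,\varphi)=\dim L^2(M,\varphi)$ for
every nonzero central projection $z$. In particular it has one whenever
$M$ is a factor.
\item[(b)] If $M$ is properly infinite and has separable predual, then it
has a unitary basis over every von Neumann subalgebra of $M^\varphi$.
\end{enumerate}
\end{cor}

A finite-dimensional algebra has a unitary basis over $\CC1$ exactly for
the Markov trace \cite{CKP23,BB25}. So Problem~\ref{prob} is now
completely answered for $N=\CC1$. For general $N$ we leave two points
open. The theorem does not address finite bases, so Popa's question in
finite integer index is not settled here. We also do not know whether
local countability can be dropped. This matters only when $N$ is
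nonseparable and $\kappa$ is uncountable.

\medskip\noindent\textbf{Sketch of the proof and organization of the paper.}

\medskip\noindent\textbf{Step 1: Necessity.}
Section~\ref{sec:prelim} derives \eqref{RCD} from a unitary basis by
combining the counting arguments of \cite{HTXZ26} and \cite{BC26}.

\medskip\noindent\textbf{Step 2: Commuting expectations.}
In Section~\ref{sec:closed} we fix a decomposition of $H$ into cyclic
submodules and consider the subalgebras whose $L^2$-spaces are sums of
some of these submodules. Their expectations commute, so residuals with
respect to finitely many of them remain bounded operators. This device is
familiar from projectional skeletons \cite{Kub09}, and it replaces the
bounded backgrounds of \cite{HTXZ26}.

\medskip\noindent\textbf{Step 3: Exact unitaries.}
Section~\ref{sec:norming} contains the main new result. Among the
contractions orthogonal over $N$ to finitely many orthonormal unitaries,
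the unitaries are ultraweakly dense. The key point is that a contraction
which nearly satisfies the constraints can be repaired by cutting on the
right with a large projection of $N$. Popa's intertwining argument
\cite{Pop06} supplies such contractions near any non-unitary element of a
finite algebra, and two dilations do so in a properly infinite algebra. A
Baire category argument, of the kind used for differential inclusions
\cite{Kir03}, then yields exact unitaries. A different passage from
approximate to exact solutions, by convex duality, is used for the
carpenter problem in \cite{BC26}.

\medskip\noindent\textbf{Step 4: Completion of the basis.}
Section~\ref{sec:extension} adapts to modules the greedy approximation of
\cite{HTZ26} and the induction on cardinals of \cite{HTXZ26}. The latter
paper mentions a simplified proof of its theorem. We have not seen that
proof, and for $N=\CC1$ it may overlap with Steps 2 and 4.
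Section~\ref{sec:proof} deduces the theorem and its corollaries.

\section{Module facts and the necessary condition}\label{sec:prelim}

Let $\xi_0=\widehat1$, and let $J$ and $(\sigma_t)$ be the modular
conjugation and modular group of $\varphi$. Then $\xi n=Jn^*J\xi$ for
$n\in N$, and $Hz=JzJH$ for $z\in Z(N'\cap M)$ a projection. On bounded
subsets of $M$, convergence in $\|\cdot\|_2$ is strong convergence, and
weak convergence in $H$ is ultraweak convergence. By Takesaki's theorem
\cite{Tak72}, a $\sigma$-invariant unital von Neumann subalgebra $Q$ is
the range of a $\varphi$-preserving normal expectation, which is
implemented by the projection of $H$ onto $\overline{Q\xi_0}$.

Let $e$ be the projection onto $\overline{N\xi_0}$, and let
$\cM=(JNJ)'$ be the basic construction. The submodules of $H$ are the
ranges of the projections of $\cM$, and $M'\cap\cM=J(N'\cap M)J$. For a
unitary $u$, the projection onto $\overline{\widehat uN}$ is $ueu^*$, and
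it sends $\widehat x$ to the vector of $uE(u^*x)$.

We use the following standard facts. The first three hold because $H$ is
a right module over the tracial algebra $(N,\varphi|_N)$; see
\cite[Chapters~8 and~9]{AP}. The last follows from comparison of
projections, applied on a central summand where the center-valued trace
of $f$ is at least $1/m$.
\begin{enumerate}
\item[(F1)] $\cM$ has a faithful normal semifinite trace $\Tr$ such that
$\Tr(Txex^*)=\langle T\widehat x,\widehat x\rangle$ for $T\in\cM$ and
$x\in M$.
\item[(F2)] The projection onto a submodule with $k$ generators has trace
at most $k$. Conversely, if the projection onto a submodule $L\neq0$ has
finite trace, then $Lz'$ is nonzero and finitely generated for some
projection $z'\in Z(N)$.
\item[(F3)] If $L_1\subset L_2$ are submodules, then
$\gen(L_1)\le\gen(L_2)$.
\item[(F4)] If $f\neq0$ is a projection in a finite von Neumann algebra,
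then some nonzero central projection has the form $\sum_{l=1}^ma_la_l^*$,
where the $a_l$ are partial isometries with $a_l^*a_l\le f$.
\end{enumerate}

\begin{prop}\label{prop:necessary}
If $(u_i)_{i\in\Lambda}$ is an infinite unitary basis of $H$, then
$\gen(Hz)=|\Lambda|$ for every nonzero projection $z\in Z(N'\cap M)$.
\end{prop}

\begin{proof}
The projection $R=JzJ$ commutes with $M$, so
$\langle R\widehat u_i,\widehat u_i\rangle=\varphi(z)>0$ for every $i$.
Since $\sum_iu_ieu_i^*=1$, (F1) gives $\Tr(R)=\infty$. By (F2), any
generating set $X$ of $Hz$ is infinite. No submodule
$\overline{\widehat u_iN}$ is orthogonal to $Hz$, so none is orthogonal
to $X$. On the other hand, each vector of $X$ is orthogonal to all but
countably many of them. Hence $|\Lambda|\le|X|$. The reverse inequality
$\gen(Hz)\le\gen(H)\le|\Lambda|$ follows from (F3).
\end{proof}

\section{Closed sets from conditional expectations}\label{sec:closed}

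In Sections~\ref{sec:closed}--\ref{sec:extension} we assume that
$N\subset M$ is locally countable, that $\kappa=\gen(H)$ is infinite, and
that \eqref{RCD} holds. By the \emph{symmetric case} we mean the case
where $\varphi$ is a trace and $N\subset Z(M)$. In that case
$E(xy)=E(yx)$ for all $x,y\in M$.

Write $1=z_f+z_\infty$, where $z_f$ and $z_\infty$ are the central
projections of the finite and properly infinite parts of $M$. Either may
be zero. Fix $t_1,t_2,\ldots\in Mz_\infty$ with
$t_j^*t_l=\delta_{jl}z_\infty$, and put $Q_0=W^*(N,t_1,t_2,\ldots)$.
Since $\sum_lt_lt_l^*\le1$, we have $t_l^*\to0$ strongly.

By Zorn's lemma, fix an orthogonal decomposition
\[
H=\bigoplus_{i\in I}\overline{\xi_iN},\qquad \xi_i\neq0 .
\]
For $A\subset I$, let $H_A$ be the sum of the summands indexed by $A$,
and let $P_A$ be the projection onto $H_A$. For $X\subset H$, let
$\supp X$ be the smallest set $A$ with $X\subset H_A$. We use the same
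notation for subsets of $M$. A countably generated submodule has
countable support. In particular $|I|=\kappa$, and local countability
makes $\supp(Nx)$ countable for each $x\in M$.

\begin{defin}
A set $A\subset I$ is \emph{closed} if $H_A=\overline{Q_A\xi_0}$ for a
$\sigma$-invariant von Neumann subalgebra $Q_A\supset Q_0$ of $M$. We then
write $E_A$ for the expectation onto $Q_A$.

A set $B\subset I$ is \emph{admissible} if either $B=\varnothing$, or
$\kappa$ is uncountable and $B$ is a finite union of closed sets with
$|B|<\kappa$. We put $V_B=\{x\in M:P_B\widehat x=0\}$.
\end{defin}

If $A$ is closed, then $\widehat{E_A(x)}=P_A\widehat x$. Hence $x\in Q_A$
if and only if $\supp x\subset A$.

\begin{lem}\label{lem:closed}
\begin{enumerate}
\item[(a)] Every $F\subset I$ is contained in a closed set of cardinality
at most $\max\{|F|,\aleph_0\}$.
\item[(b)] The union of a nonempty chain of closed sets is closed.
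\item[(c)] If $B$ is admissible, then $V_B$ is an ultraweakly closed
self-adjoint $Q_0$-bimodule, and $\widehat{V_B}$ is dense in
$H\ominus H_B$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $A_0=F$ and $X_0=\{1,t_1,t_2,\ldots\}$. Given $A_m$ and $X_m$,
let $A_{m+1}=A_m\cup\supp(NX_m)$. Form $X_{m+1}$ by adding to $X_m$ the
elements $xy$, $x^*$ and $\sigma_t(x)$, for $x,y\in X_m$ and
$t\in\mathbb Q$. Also add, for each $i\in A_m$, a sequence in $M$ whose
vectors converge to $\xi_i$. By local countability, $A=\bigcup_mA_m$ and
$X=\bigcup_mX_m$ have cardinality at most $\max\{|F|,\aleph_0\}$.

The algebra $Q=W^*(N\cup X)$ is $\sigma$-invariant and contains $Q_0$. By
construction $\widehat X$ generates $H_A$, so
$H_A\subset\overline{Q\xi_0}$. Since $XX\subset X$ and
$\supp(NX)\subset A$, the space $H_A$ is invariant under left
multiplication by the self-adjoint set $N\cup X$, hence by $Q$. It
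contains $\xi_0$, and therefore $H_A=\overline{Q\xi_0}$.

(b) The corresponding algebras form a chain, and the von Neumann algebra
they generate has the required properties.

(c) The case $B=\varnothing$ is trivial. Let $B=A_1\cup\dots\cup A_m$
with each $A_l$ closed. Then $V_B=\bigcap_l\ker E_{A_l}$, which gives the
first assertion. Moreover $1-P_B=\prod_l(1-P_{A_l})$ maps $\widehat M$
into itself, hence into $\widehat{V_B}$. This gives the second.
\end{proof}

\section{The relative norming lemma}\label{sec:norming}

We need three kinds of perturbation. The first lives in the finite part
of $M$. Its construction is Popa's argument from
\cite[Theorem~2.1]{Pop06}, which we repeat because $\varphi$ need not be
a trace.

\begin{lem}\label{lem:mixing}
\begin{enumerate}
\item[(a)] No nonzero projection $T\in M'\cap\cM$ with $T\le z_f$ has
finite trace.
\item[(b)] For each nonzero projection $p\in Mz_f$ there is a net of
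contractions $h_\nu\in pMp$ with $\inf_\nu\|h_\nu\|_2>0$ and
$\|E(yh_\nu)\|_2\to0$ for all $y\in M$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $T=JfJ$, where $f$ is a projection in the finite algebra
$(N'\cap M)z_f$. If $\Tr(T)<\infty$, then (F4) gives a nonzero projection
$z\in Z(N'\cap M)$ with $\Tr(JzJ)<\infty$. By (F2), $Hzz'$ is nonzero and
finitely generated for some projection $z'\in Z(N)$. Since
$Z(N)\subset Z(N'\cap M)$, this contradicts \eqref{RCD}.

(b) For a finite set $Y\subset Mz_f$, put $S=\sum_{y\in Y}yey^*$. This is
a positive element of $z_f\cM z_f$ with finite trace. For a unitary $v$
of $Mz_f$, (F1) gives
\[
\Tr(vSv^*S)=\sum_{y,y'\in Y}\|E(y^*vy')\|_2^2 .
\]
Suppose this is at least $\delta>0$ for all $v$. Let $S_0$ be the unique
element of least $L^2(\Tr)$-norm in the ultraweakly closed convex hull of
the operators $vSv^*$. It has finite trace, and it commutes with $M$ by
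uniqueness. It is nonzero because $\Tr(S_0S)\ge\delta$. A spectral
projection of $S_0$ then contradicts (a). Consequently there is a net of
unitaries $v_\nu$ of $Mz_f$ with $\|E(yv_\nu y')\|_2\to0$ for all
$y,y'\in M$.

By (F4), choose a nonzero central projection
$z=\sum_{l\le m}a_la_l^*\le z_f$ with $a_l^*a_l\le p$. Then
\[
zv_\nu=\sum_{j,l\le m}a_j(a_j^*v_\nu a_l)a_l^*,
\qquad \|zv_\nu\|_2^2=\varphi(z).
\]
So one of the nets $a_j^*v_\nu a_l\in pMp$ does not tend strongly to
zero. A suitable subnet of it has the required properties.
\end{proof}

The next lemma adds exact orthogonality to an admissible set. Its first
step is a relative form of the corner argument in \cite[\S3]{HTXZ26}.

\begin{lem}\label{lem:perturb}
Let $B$ be admissible, let $Y\subset M$ be finite, and let $p\in M$ be a
nonzero projection.
\begin{enumerate}
\item[(a)] There is a nonzero self-adjoint contraction $h\in pMp$ with
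$Yh\subset V_B$.
\item[(b)] If $p\le z_f$, there is an ultraweakly null net of
contractions $h_\nu\in pMp$ such that
\[
Yh_\nu\subset V_B,\qquad \inf_\nu\|h_\nu\|_2>0,\qquad
\|E(yh_\nu)\|_2\to0\quad(y\in Y).
\]
In the symmetric case the $h_\nu$ can be taken self-adjoint.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $B=\varnothing$. In (a) take $h=p$. In (b) take the
net of Lemma~\ref{lem:mixing}, which is ultraweakly null because
$\varphi(yh_\nu)\to0$ for every $y\in M$. In the symmetric case
$E(yh_\nu^*)=E(y^*h_\nu)^*$, so we may pass to real or imaginary parts
along a subnet.

Now suppose that $B\neq\varnothing$, so that $\kappa$ is uncountable. We
claim that, for each closed $C$ with $|C|<\kappa$, there is a nonzero
self-adjoint contraction $h\in pMp$ with $E_C(h)=0$.

Since $M$ is $\sigma$-finite, the central support of $p$ is a countable
sum $z=\sum_la_la_l^*$, with partial isometries $a_l$ satisfying
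$a_l^*a_l\le p$. By Lemma~\ref{lem:closed}(a), enlarge $C$ to a closed
set $C'$ with $|C'|<\kappa$ such that $Q_{C'}$ contains $p$ and all the
$a_l$. If $pMp\subset Q_{C'}$, then $Mz\subset Q_{C'}$. This gives
$\gen(Hz)\le|C'|<\kappa$, contrary to \eqref{RCD}. So some self-adjoint
$x\in pMp$ lies outside $Q_{C'}$. A multiple of $x-E_{C'}(x)$ proves the
claim.

Choose a closed set $C_0\supset B\cup\supp Y$ with $|C_0|<\kappa$. If
$E_{C_0}(h)=0$ and $y\in Y$, then $E_{C_0}(yh)=0$, so $yh\in V_B$ and
$E(yh)=0$. The claim therefore proves (a).

For (b), choose $h_\alpha$ recursively for $\alpha<\omega_1$. At stage
$\alpha$, apply the claim to a closed set of cardinality less than
$\kappa$ that contains $C_0$ and the supports of the countably many
earlier $h_\beta$. The vectors $\widehat h_\alpha$ are nonzero and
pairwise orthogonal. Infinitely many of them have norms bounded below by
a common positive number, and a sequence of distinct such $h_\alpha$ has
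the required properties.
\end{proof}

In the properly infinite part we need contractions whose ranges are small
in \emph{operator norm} after $E$ is applied.

\begin{lem}\label{lem:small-range}
For $\eta\in z_\infty H$ and $\delta>0$ there is a contraction $c\in Q_0$
with $\|E(cc^*)\|\le\delta$ and $\|c\eta\|^2\ge\frac12\|\eta\|^2$.
\end{lem}

\begin{proof}
We may assume $\|\eta\|=1$. Put
$\gamma_{jl}=\langle E(t_jt_l^*)t_l\eta,t_j\eta\rangle$, so that
$\gamma_{lj}=\overline{\gamma_{jl}}$. Since $\varphi$ is a trace on $N$,
\[
\|E(t_jt_l^*)\|_2=\|E(t_lt_j^*)\|_2\le\|t_j^*\|_2\longrightarrow0
\qquad(j\to\infty).
\]
Hence $\gamma_{jl}\to0$ as $j\to\infty$, for each fixed $l$. Take an
integer $m\ge4/\delta$. We can choose a set $D$ of $m$ indices with
$|\gamma_{jl}|\le1/m$ for all distinct $j,l\in D$.

For scalars $\omega_j$ of modulus one, put
$s=m^{-1/2}\sum_{j\in D}\omega_jt_j$. Then $s^*s=z_\infty$. When the
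$\omega_j$ are independent and uniformly distributed on the circle, the
mean of $\langle E(ss^*)s\eta,s\eta\rangle$ is
\[
\frac1{m^2}\sum_{l\in D}
\Bigl\langle E\Bigl(\sum_{j\in D}t_jt_j^*\Bigr)t_l\eta,t_l\eta\Bigr\rangle
+\frac1{m^2}\sum_{\substack{j,l\in D\\ j\neq l}}\gamma_{jl}
\ \le\ \frac2m .
\]
Fix $s$ with $\langle E(ss^*)s\eta,s\eta\rangle\le2/m$, and let
$q=1_{[0,\delta]}(E(ss^*))\in N$. Then
$\|(1-q)s\eta\|^2\le2/(m\delta)\le\frac12$ and
$E(qss^*q)=qE(ss^*)q\le\delta$. So $c=qs$ works.
\end{proof}

We come to the main step.

\begin{prop}\label{prop:dense}
Let $B$ be admissible, and let $u_1,\ldots,u_k\in V_B$, with $k\ge0$, be
orthonormal unitaries. Put
\[
K=\{x\in V_B:\ \|x\|\le1,\ E(u_j^*x)=0\text{ for }1\le j\le k\}.
\]
Then the unitaries in $K$ are ultraweakly dense in $K$. In the symmetric
case, if the $u_j$ are symmetries, then the symmetries in $K$ are
ultraweakly dense in the self-adjoint part of $K$.
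\end{prop}

\begin{proof}
The set $K$ is ultraweakly compact, and $f(x)=\|x\|_2^2+\|x^*\|_2^2$ is
lower semicontinuous on it. Each discontinuity of $f$ lies on the
boundary of one of the closed sets $\{f\le r\}$ with $r\in\mathbb Q$. By
Baire's theorem, the points of continuity of $f$ are dense in $K$. Fix
such a point $x$. We shall show that $x$ is unitary.

Both summands of $f$ are lower semicontinuous, so both are continuous at
$x$. Consequently,
\begin{equation}\label{eq:PC}
x_\nu\in K,\quad x_\nu\to x\text{ ultraweakly}
\quad\Longrightarrow\quad
\|x_\nu-x\|_2+\|x_\nu^*-x^*\|_2\to0 .
\end{equation}

\medskip\noindent\emph{Step 1: repairing approximate solutions.}
Let $w_\nu\in V_B$ be contractions tending ultraweakly to $x$, and put
$n_{\nu j}=E(u_j^*w_\nu)$. We claim:
\begin{enumerate}
\item[(A)] if $\|n_{\nu j}\|_2\to0$ for all $j$, then $\|w_\nu-x\|_2\to0$;
\item[(B)] if $\|n_{\nu j}\|\to0$ for all $j$, then
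$\|w_\nu^*-x^*\|_2\to0$.
\end{enumerate}
The element $w_\nu'=w_\nu-\sum_ju_jn_{\nu j}$ lies in $V_B$ and satisfies
$E(u_j^*w_\nu')=0$ for all $j$, but it need not be a contraction. For
(B), the elements $x_\nu=w_\nu'/(1+\sum_j\|n_{\nu j}\|)$ belong to $K$
and satisfy $\|x_\nu-w_\nu\|\to0$, so \eqref{eq:PC} applies.

For (A), put
\[
m_\nu=\sum_jn_{\nu j}^*n_{\nu j},\qquad
\delta_\nu=\varphi(m_\nu)^{1/4},\qquad
q_\nu=1_{[0,\delta_\nu^2]}(m_\nu)\in N .
\]
Then $\delta_\nu\to0$, $\varphi(1-q_\nu)\le\delta_\nu^2$ and
$\|n_{\nu j}q_\nu\|\le\delta_\nu$. In particular
$\|w_\nu'q_\nu-w_\nu q_\nu\|\le k\delta_\nu$. The linear constraints are
preserved by right multiplication by $N$. Hence
\[
x_\nu=\frac{w_\nu'q_\nu}{1+k\delta_\nu}\in K,
\qquad \|x_\nu-w_\nu\|_2\le(2k+1)\delta_\nu .
\]
Thus $x_\nu\to x$ ultraweakly, and \eqref{eq:PC} proves (A).

\medskip\noindent\emph{Step 2: $xz_f$ is a unitary of $Mz_f$.}
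Since $Mz_f$ is finite, $xz_f=v|x|$ for a unitary $v$ of $Mz_f$. If
$xz_f$ is not unitary, then $p=z_f1_{[0,1-\varepsilon]}(|x|)$ is nonzero
for some $\varepsilon>0$. Apply Lemma~\ref{lem:perturb}(b) to $p$ and
$Y=\{v,u_1^*v,\ldots,u_k^*v\}$, and put
\[
w_\nu=x+\varepsilon vh_\nu .
\]
The operator $|x|z_f+\varepsilon h_\nu$ commutes with $p$ and has norm at
most one on both $p$ and $z_f-p$. So $w_\nu$ is a contraction in $V_B$.
It tends ultraweakly to $x$, and
$E(u_j^*w_\nu)=\varepsilon E(u_j^*vh_\nu)\to0$ in $\|\cdot\|_2$. However,
$\|w_\nu-x\|_2=\varepsilon\|h_\nu\|_2$ is bounded away from zero. This
contradicts (A).

\medskip\noindent\emph{Step 3: $x^*xz_\infty=z_\infty$.}
Suppose that $b=z_\infty(1-x^*x)^{1/2}\neq0$. Apply
Lemma~\ref{lem:perturb}(a) to the support of $b$ and $Y=\{b\}$, and take
adjoints. This gives a self-adjoint contraction $h$ with
$0\neq hb\in V_B$. Put
\[
w_l=(1-t_lt_l^*)x+t_lhb\in V_B .
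\]
Then $w_l^*w_l\le x^*x+b^2\le1$. Since $w_l-x=t_l(hb-t_l^*x)$ and
$t_l^*\to0$ strongly, we have $(w_l-x)^*\to0$ strongly. Hence $w_l\to x$
ultraweakly. As $\varphi$ is a trace on $N$,
\[
\|E(u_j^*w_l)\|_2=\|E((w_l-x)^*u_j)\|_2
\le\|(w_l-x)^*u_j\|_2\longrightarrow0 .
\]
But $\|w_l-x\|_2=\|hb-t_l^*x\|_2\to\|hb\|_2>0$. This contradicts (A).

\medskip\noindent\emph{Step 4: $xx^*z_\infty=z_\infty$.}
Suppose that $a=z_\infty(1-xx^*)^{1/2}\neq0$. As in Step~3, choose a
self-adjoint contraction $h$ with $0\neq ah\in V_B$. The vector
$\eta=ha\xi_0\in z_\infty H$ is nonzero. By Lemma~\ref{lem:small-range},
there are contractions $c_l\in Q_0$ with $\|E(c_lc_l^*)\|\to0$ and
$\|c_l\eta\|^2\ge\frac12\|\eta\|^2$. Put
\[
w_l=\begin{pmatrix}x&ah\end{pmatrix}
\begin{pmatrix}(1-c_lc_l^*)^{1/2}\\ c_l^*\end{pmatrix}\in V_B .
\]
The row and the column are contractions, so $\|w_l\|\le1$. Let
$d_l=1-(1-c_lc_l^*)^{1/2}$, so that $d_l^2\le c_lc_l^*$. Then
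\[
(w_l-x)^*(w_l-x)\le d_l^2+c_lc_l^*\le2c_lc_l^* .
\]
It follows that $w_l\to x$ and $d_l\to0$ strongly. The Schwarz inequality
for $E$ gives
\[
\|E(u_j^*w_l)\|^2=\|E(u_j^*(w_l-x))\|^2
\le2\|E(c_lc_l^*)\|\longrightarrow0 .
\]
But $(w_l-x)^*\xi_0=c_l\eta-d_lx^*\xi_0$ does not tend to zero. This
contradicts (B). Steps~2--4 show that $x$ is unitary.

\medskip\noindent\emph{The symmetric case.}
Here $z_\infty=0$. Run the argument with $K$ replaced by its self-adjoint
part. If $w_\nu$ is self-adjoint, then $n_{\nu j}$ and $q_\nu$ are
self-adjoint and central, so the elements $x_\nu$ of Step~1 are
self-adjoint. In Step~2 the projection $p$ commutes with $x$. We use
$Y=\{1,u_1,\ldots,u_k\}$ and $w_\nu=x+\varepsilon h_\nu$ with
self-adjoint $h_\nu$, and reach the same contradiction. Thus every point
of continuity is a symmetry.
\end{proof}

The norming lemma is an immediate consequence.

\begin{lem}\label{lem:norming}
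In the setting of Proposition~\ref{prop:dense}, let $0\neq r\in V_B$
satisfy $E(u_j^*r)=0$ for all $j$. Then there is a unitary $u\in V_B$
such that $u_1,\ldots,u_k,u$ are orthonormal and
\[
\|E(u^*r)\|_2\ge\frac{\|r\|_2^2}{2\|r\|}.
\]
In the symmetric case, if $r$ and the $u_j$ are self-adjoint, then $u$
can be taken self-adjoint.
\end{lem}

\begin{proof}
The element $r/\|r\|$ belongs to $K$. A unitary $u\in K$ ultraweakly
close enough to it satisfies $|\varphi(u^*r)|\ge\|r\|_2^2/(2\|r\|)$.
Finally, $|\varphi(u^*r)|\le\|E(u^*r)\|_2$.
\end{proof}

\section{Relative basis extension}\label{sec:extension}

In the symmetric case, the three results of this section also hold with
``unitary'' replaced by ``symmetry'' throughout, and with the same
proofs. We start with a module version of \cite[Claim~3]{HTZ26}.

\begin{lem}\label{lem:greedy}
Let $B$ be admissible, let $\xi\in H\ominus H_B$, and let
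$\varepsilon>0$. Every finite orthonormal family of unitaries in $V_B$ is
contained in another such family which generates a submodule at distance
less than $\varepsilon$ from $\xi$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:closed}(c) and scaling, we may assume that
$\xi=\widehat r$ for a contraction $r\in V_B$. Treating real and
imaginary parts one after the other, we may also assume that $r=r^*$.
Given orthonormal unitaries $u_1,\ldots,u_m\in V_B$, put
\[
n_j=E(u_j^*r),\qquad r_m=r-\sum_{j\le m}u_jn_j\in V_B .
\]
Then $E(u_j^*r_m)=0$ for $j\le m$, and $\|r_m\|_2$ is the distance from
$\xi$ to the submodule these unitaries generate. In the symmetric case,
$r_m$ is self-adjoint when the $u_j$ are. We have
\[
\sum_{j\le m}n_j^*n_j=E(r^*r)-E(r_m^*r_m)\le1 .
\]
Viewing $\sum_ju_jn_j$ as a row times a column, we get
$\|r_m\|\le1+\sqrt m$.

Start from the given family. As long as $\|r_m\|_2\ge\varepsilon$, let
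$u_{m+1}$ be the unitary that Lemma~\ref{lem:norming} provides for $r_m$.
Then
\[
\|r_m\|_2^2-\|r_{m+1}\|_2^2=\|E(u_{m+1}^*r_m)\|_2^2
\ge\frac{\varepsilon^4}{4(1+\sqrt m)^2}.
\]
The right-hand side is not summable in $m$, so the procedure stops.
\end{proof}

\begin{lem}\label{lem:countable}
Let $B$ be admissible, let $F\subset I$ be countable, and let
$\Omega_0\subset V_B$ be a finite orthonormal family of unitaries. Then
there is a countable closed set $C\supset F$ such that $\Omega_0$ extends
to a unitary basis of $H_{C\setminus B}$.
\end{lem}

\begin{proof}
We build finite orthonormal families of unitaries
$\Omega_0\subset\Omega_1\subset\cdots$ in $V_B$, together with countable
closed sets $C_0\subset C_1\subset\cdots$ such that
$F\cup\supp\Omega_m\subset C_m$. Once $\Omega_m$ is known,
Lemma~\ref{lem:closed}(a) provides $C_m$.

When $C_m$ has been chosen, list the pairs $(i,n)$ with
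$i\in C_m\setminus B$ and $n\ge1$. Reserve in advance disjoint infinite
sets of stages for these lists, using only stages $\ge m$ for the $m$th
list. In this way every pair is served at some stage. If stage $m$ serves
$(i,n)$, use Lemma~\ref{lem:greedy} to choose $\Omega_{m+1}$ generating a
submodule within $1/n$ of $\xi_i$. If it serves no pair, let
$\Omega_{m+1}=\Omega_m$.

The set $C=\bigcup_mC_m$ is closed by Lemma~\ref{lem:closed}(b). The
orthonormal family $\bigcup_m\Omega_m$ has support in $C\setminus B$, and
the submodule it generates contains $\xi_i$ for every
$i\in C\setminus B$. That submodule is therefore $H_{C\setminus B}$.
\end{proof}

\begin{prop}\label{prop:transfinite}
Let $\aleph_0\le\lambda\le\kappa$. For every admissible $B$ and every
$F\subset I$ with $|F|\le\lambda$, there is a closed set $C\supset F$
with $|C|\le\lambda$ such that $H_{C\setminus B}$ has a unitary basis.
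\end{prop}

\begin{proof}
We use induction on $\lambda$, for all $B$ and $F$ at once.
Lemma~\ref{lem:countable} is the case $\lambda=\aleph_0$. Let
$\lambda>\aleph_0$. We may assume that $F$ is nonempty and write
$F=\{i_\alpha:\alpha<\lambda\}$, allowing repetitions. Put
$\lambda_\alpha=\max\{\aleph_0,|\alpha|\}$, so that
$\lambda_\alpha<\lambda$ for $\alpha<\lambda$.

We define an increasing family $(C_\alpha)_{\alpha\le\lambda}$ with
$|C_\alpha|\le\lambda_\alpha$, where $C_0=\varnothing$ and $C_\alpha$ is
closed for $\alpha>0$. Given $C_\alpha$ with $\alpha<\lambda$, the set
$B\cup C_\alpha$ is admissible. Apply the induction hypothesis at
$\lambda_\alpha$ to this admissible set and to $C_\alpha\cup\{i_\alpha\}$.
It gives a closed set $C_{\alpha+1}\supset C_\alpha\cup\{i_\alpha\}$ of
cardinality at most $\lambda_\alpha$, together with a unitary basis of
$H_{D_\alpha}$, where
\[
D_\alpha=C_{\alpha+1}\setminus(B\cup C_\alpha).
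\]
At a nonzero limit ordinal $\beta\le\lambda$, let
$C_\beta=\bigcup_{\alpha<\beta}C_\alpha$. This set is closed by
Lemma~\ref{lem:closed}(b), and
$|C_\beta|\le|\beta|\cdot\lambda_\beta=\lambda_\beta$.

Take $C=C_\lambda$. Then $C\supset F$, and $C\setminus B$ is the disjoint
union of the sets $D_\alpha$. Unitaries $u,u'$ whose vectors lie in
orthogonal submodules satisfy $E(u^*u')=0$. Hence the union of the bases
of the modules $H_{D_\alpha}$ is a unitary basis of $H_{C\setminus B}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and its corollaries}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of (ii) and (iv) implies (i). Since $\kappa$ is infinite, any
unitary basis of $H$ is infinite. Proposition~\ref{prop:necessary} shows
that it has cardinality $\kappa$ and that (i) implies (iii).

Assume (iii), and let $\Omega_0$ be a finite orthonormal family of
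unitaries. If $\kappa=\aleph_0$, then Lemma~\ref{lem:countable} with
$B=\varnothing$ and $F=I$ extends $\Omega_0$ to a unitary basis of $H$.
If $\kappa$ is uncountable, the same lemma with $B=F=\varnothing$ extends
$\Omega_0$ to a unitary basis of $H_C$, for some countable closed set
$C$. This set is admissible. Proposition~\ref{prop:transfinite}, with
$B=C$, $F=I$ and $\lambda=\kappa$, then gives a unitary basis of
$H\ominus H_C$. The union of the two bases proves (ii).

In the symmetric case, the same argument with symmetries and
$\Omega_0=\{1\}$ proves (iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tracial}]
(a) By \cite[Theorem~2.1]{Pop06}, $M\nprec_MN$ means that $M'\cap\cM$
contains no nonzero projection of finite trace. If this holds, then by
(F2) no nonzero $Hz$ is finitely generated. So \eqref{RCD} holds with
$\kappa=\aleph_0$, and the theorem applies. Conversely, an infinite
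unitary basis gives \eqref{RCD} by Proposition~\ref{prop:necessary}, and
Lemma~\ref{lem:mixing}(a) then gives $M\nprec_MN$.

(b) If some $Hz\neq0$ had $k<\infty$ generators, its left $M$-action
would embed $M$ in a corner of $M_k(N)$. This is impossible when $N$ is
abelian and $M$ is a $\mathrm{II}_1$ factor. So \eqref{RCD} holds with
$\kappa=\aleph_0$.

(c) Since $\Tr(1)=[M:N]=\infty$, the cardinal $\kappa$ is infinite by
(F2). Condition \eqref{RCD} is trivial because $N'\cap M=\CC1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:states}]
Part (a) is the theorem for $N=\CC1$, where $\gen$ is the Hilbert space
dimension. For (b), suppose that some $Hz\neq0$ is finitely generated. By
(F2), the corner of $\cM$ determined by $JzJ$ is finite. It contains a
unital homomorphic image of the properly infinite algebra $M$, which is
impossible. So \eqref{RCD} holds with $\kappa=\aleph_0$.
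\end{proof}

\begin{rem}\label{rem:sym}
Neither of the two extra hypotheses in Theorem~\ref{thm:main}(iv) can be
omitted.

First let $N=\CC1$, and suppose that $H$ has an orthonormal basis of
symmetries. The closure of the conjugate-linear map
$\widehat x\mapsto\widehat{x^*}$ fixes this basis, so it is an isometry.
Hence $\varphi$ is a trace.

Next let $G=\langle a,t\mid tat^{-1}=a^2\rangle$, $M=L(G)$ and
$N=L(\langle a\rangle)$, with the canonical trace. Coset representatives
form an infinite unitary basis. The double coset
$D=\langle a\rangle t\langle a\rangle$ consists of two left cosets
$g\langle a\rangle$, whereas $D^{-1}$ consists of one. The projections
$P,P'\in\cM$ onto $\ell^2(D)$ and $\ell^2(D^{-1})$ therefore have traces
$2$ and $1$. Also $P'=JPJ$. If $(s_i)$ were a basis of symmetries, (F1)
would give
\[
\Tr(P)=\sum_i\|P\widehat s_i\|^2=\sum_i\|P'\widehat s_i\|^2=\Tr(P'),
\]
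a contradiction.
\end{rem}

\end{document}
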